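# The Mixture Complexity of Sparse Bayesian Predictive Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

The priors known to predict well under sparsity are mixtures of very many log-concave components. The Bayesian LASSO has one component and predicts poorly. We determine how the best attainable risk depends on the number $M$ of components. These may be arbitrary log-concave priors, and their weights may be arbitrary functions of the data, so hierarchical and empirical Bayes procedures are both covered. For an $s$-sparse normal mean in dimension $n$, the smallest worst-case Kullback–Leibler predictive risk has exact order
$$s\log(n/s)+s^{2/3}\big(nM^{-1/s}\big)^{1/3}.$$
We also find the exact order of the posterior risk. Both results show that the minimax rate requires $\binom ns^{1-o(1)}$ components, essentially one for each support. In particular, no hyperprior or data-driven choice of the penalty can repair the Bayesian LASSO. In regression with $p$ covariates we obtain the predictive trade-off up to logarithmic factors. We further show that posterior consistency for both the coefficients and the fitted values requires $n\gg(sp\,M^{-1/s})^{1/2}$ observations, whereas $n\gg s\log p$ suffices for Spike-and-Slab priors.

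## 1 Introduction

A prior for a sparse vector must hold many coordinates near zero while leaving a few large ones alone. This paper measures how complicated a prior has to be in order to do both. Our main criterion is the Kullback–Leibler (KL) risk of the posterior predictive density.

Much is known about priors that succeed. Mukherjee and Johnstone [16, 17] found the minimax predictive risk for sparse normal means and constructed Bayes rules that attain it. Ročková [20] obtained predictive rates for Spike-and-Slab priors with Laplace slabs, including adaptive rates and rates in regression. Zhai and Ročková [23] treated the horseshoe. Posterior contraction under Spike-and-Slab priors was established in [8, 9]. These priors are all mixtures of log-concave priors, with a mixing variable attached to every coordinate.

Less is known about priors that fail. Castillo, Schmidt-Hieber and van der Vaart [8, Theorem 7] showed that the Bayesian LASSO [19] contracts too slowly under the usual tuning; see also [21]. Ročková [20] described the same conflict of calibrations in prediction. Bhattacharya, Dunson, Pati and Pillai [3] proved suboptimality under a class of hyperpriors on the penalty. They suspected that the loss is a power of $n$, and they asked about empirical Bayes. Lower bounds over whole classes of procedures exist for Gaussian priors [1] and for convex penalized estimators [10]. None of these results excludes a well-chosen dependent prior, or a mixture of a moderate number of such priors. This leaves the question: *how many log-concave components does minimax prediction require?*

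Our contributions are as follows.

1. We find the exact order of the best predictive risk for every number of components and every sparsity level $s=o(n)$ (Theorem 1). It interpolates between the Bayesian LASSO and the Spike-and-Slab prior.
2. We do the same for posterior contraction (Theorem 2).
3. We deduce lower bounds for continuous hyperparameters, which settle both points raised in [3] (Corollary 1).
4. We extend the trade-off to high-dimensional regression (Theorems 3 and 4).

All the lower bounds come from one counting lemma, which says that a single log-concave prior can be accurate on only a few supports. We prove it by using McCann's displacement interpolation [15] between posteriors as a communication channel.

Section 2 treats normal means and Section 3 treats regression. Section 4 is a discussion. Section 5 contains the counting lemma and the proof of Theorem 1. The other proofs are in the Appendix.

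**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $W_2$ for the quadratic Wasserstein distance, and $1_S$ for the indicator vector of a set $S$. The set of vectors in $\mathbb R^n$ with at most $s$ nonzero entries is $\Theta_n(s)$. The constants $c,C$, and those implicit in $\lesssim,\gtrsim,\asymp$, are positive and depend only on the variance ratio $r$ unless indicated otherwise.

## 2 Predictive Inference in the Sparse Normal Means Model

We observe $Y\sim N_n(\theta,I)$ and predict an independent $\tilde Y\sim N_n(\theta,rI)$, where $r>0$ is fixed. A *rule* is a Markov kernel $y\mapsto\Pi(\cdot\mid y)$ to $\mathbb R^n$. Its predictive density $\hat p(\cdot\mid y)$ is the convolution of $\Pi(\cdot\mid y)$ with $N_n(0,rI)$. The predictive risk and the posterior risk are
$$\rho(\theta,\Pi)=E_\theta\,KL\big(N_n(\theta,rI)\,\|\,\hat p(\cdot\mid Y)\big),\qquad Q(\theta,\Pi)=E_\theta\int\|\vartheta-\theta\|^2\,\Pi(d\vartheta\mid Y).$$
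Throughout this section $n\to\infty$ and $s=s_n\ge1$ satisfies $s/n\to0$. Every rule then obeys
$$\sup_{\Theta_n(s)}\rho\gtrsim s\log(n/s),\qquad \sup_{\Theta_n(s)}Q\gtrsim s\log(n/s).\tag{2.1}$$
The first bound is from [16]. The second holds because $Q$ dominates the quadratic risk of the mean of $\Pi(\cdot\mid Y)$; see [14, Chapter 8].

### 2.1 Log-Concave Components

A prior $\pi$ is *log-concave* if it has a density $e^{-U}$ on an affine subspace, with $U$ convex and possibly infinite. We allow improper priors, point masses and arbitrary dependence between coordinates. Let $\Pi_\pi(\cdot\mid y)$ be the posterior, with mean $m_\pi(y)$ and covariance $H_\pi(y)$. Put
$$R_\pi(\theta)=E_\theta\|m_\pi(Y)-\theta\|^2,\qquad Q_\pi(\theta)=Q(\theta,\Pi_\pi).$$
The following facts are standard.

**Lemma 1.** *Let $\pi$ be log-concave.*

*(a) We have $0\preceq H_\pi\preceq I$, and $m_\pi$ is 1-Lipschitz. For all $y$ and $h$,*
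$$\log\int e^{\langle h,\vartheta-m_\pi(y)\rangle}\Pi_\pi(d\vartheta\mid y)\le\tfrac12\|h\|^2,\qquad KL\big(\Pi_\pi(\cdot\mid y+h)\,\|\,\Pi_\pi(\cdot\mid y)\big)\le\tfrac12\|h\|^2 .$$

*(b) We have $\|E_\theta H_\pi(Y)\|_F^2\le R_\pi(\theta)$.*

*Proof.* Appendix A.

**Definition 1.** Let $\mathcal F$ be a family of log-concave priors. Let $w(\cdot\mid y)$ be a probability distribution on $\mathcal F$ that depends on $y$ in any measurable way. The rule
$$\Pi(\cdot\mid y)=\int\Pi_\pi(\cdot\mid y)\,w(d\pi\mid y)$$
has *order $M$* if there are log-concave priors $\pi_1,\dots,\pi_M$ such that every $\pi\in\mathcal F$ satisfies, for some $j$,
$$\sup_{\|y\|\le n^2}W_2\big(\Pi_\pi(\cdot\mid y),\Pi_{\pi_j}(\cdot\mid y)\big)\le1.\tag{2.2}$$
We write $\mathcal M_M$ for the class of rules of order $M$.

The main case is $\mathcal F=\{\pi_1,\dots,\pi_M\}$. It includes the posterior under any mixture of these priors, and any selection among them by marginal likelihood or cross-validation. Condition (2.2) lets us treat continuous hyperparameters as well.

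The next lemma says that such a rule can do well at $\theta$ only if one of its components does.

**Lemma 2.** *Let $\Pi\in\mathcal M_M$, let $n$ be large and let $\|\theta\|\le n^2/2$.*

*(a) We have $\min_jR_{\pi_j}(\theta)\le C\{\rho(\theta,\Pi)+1+\log M\}$.*

*(b) Fix $\gamma\in(0,1)$. If $E_\theta\Pi(\|\vartheta-\theta\|\le\epsilon\mid Y)\ge\gamma$, then $\min_jQ_{\pi_j}(\theta)\le C_\gamma(\epsilon^2+1+\log M)$.*

*When $\mathcal F=\{\pi_1,\dots,\pi_M\}$, the restrictions on $n$ and $\theta$ are unnecessary.*

*Proof.* Appendix A.

### 2.2 The Price of Few Components

Let $M=M_n\ge1$ be arbitrary, and define the *effective dimension*
$$k=nM^{-1/s}.$$

**Theorem 1 (Prediction).** *We have*
$$\inf_{\Pi\in\mathcal M_M}\ \sup_{\theta\in\Theta_n(s)}\rho(\theta,\Pi)\ \asymp\ s\log(n/s)+s^{2/3}k^{1/3}.$$
*The upper bound is attained by the ordinary posterior under a uniform mixture of at most $M$ Laplace priors on coordinate subspaces.*

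*Proof.* Section 5.

The minimax rate is therefore attainable exactly when $k\lesssim s\log^3(n/s)$. This forces
$$\log M\ge(1-o(1))\log\binom ns .$$
At the other extreme, $e^{O(s)}$ components are no better in order than a single Laplace prior. In between, the best use of $M$ components is to narrow the support down to about $k$ candidate coordinates and to run the Bayesian LASSO on those.

**Theorem 2 (Contraction).** *We have*
$$\inf_{\Pi\in\mathcal M_M}\ \sup_{\theta\in\Theta_n(s)}Q(\theta,\Pi)\ \asymp\ s\log(n/s)+(sk)^{1/2},$$
*and the upper bound is attained by a prior of the same form. Moreover, if $\epsilon_n^2+s\log(n/s)=o((sk)^{1/2})$, then every sequence of rules of order $M$ satisfies*
$$\inf_{\theta\in\Theta_n(s)}E_\theta\Pi(\|\vartheta-\theta\|\le\epsilon_n\mid Y)\to0 .$$

*Proof.* Appendix B.

**Remark 1 (Calibration).** For $k\ge s$, the attaining Laplace parameter is $\lambda\asymp(k/s)^{1/6}$ for prediction and $\lambda\asymp(k/s)^{1/4}$ for contraction. Our proof shows that the univariate predictive risk of the Bayesian LASSO at zero is $O(\lambda^{-4})$. This is incompatible with the lower bound of order $\lambda^{-1}$ displayed in [20, Theorem 2], and we do not use that bound. Theorem 1 confirms its qualitative conclusion.

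**Remark 2 (Signal strength).** The polynomial terms in the lower bounds do not rely on unbounded signals. They are witnessed by vectors whose entries are either $0$ or one known value of size $O(\sqrt n)$.

### 2.3 Hierarchical Priors with Global Parameters

A common response to the conflict of calibrations is to learn the penalty from the data.

**Corollary 1.**

*(a) Consider any data-dependent average of the Bayesian LASSO posteriors over $\lambda\in(0,\infty)$. Then $\sup_{\Theta_n(s)}\rho\gtrsim s^{2/3}n^{1/3}$. Also, whenever $\epsilon_n^2=o(\sqrt{sn})$,*
$$\inf_{\theta\in\Theta_n(s)}E_\theta\Pi(\|\vartheta-\theta\|\le\epsilon_n\mid Y)\to0 .$$

*(b) Let $f_1,\dots,f_q$ be convex 1-Lipschitz functions, with $q\le n$, and fix $a\ge0$. Any data-dependent average of the posteriors under the priors $\exp(-\sum_l\eta_lf_l)$, $\eta\in[0,n^a]^q$, has order $\lfloor n^{(a+2)q}\rfloor$. If $s\le n^{1-\xi}$ for a fixed $\xi>0$, such a rule can attain the minimax predictive rate only if $q\ge c_{a,\xi}\,s$.*

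*Proof.* Appendix C.

Part (a) covers every hyperprior and every empirical Bayes estimate of $\lambda$, and it holds even for $s=1$. It confirms the polynomial loss suspected in [3], and its exponents are sharp by Theorems 1 and 2. Part (b) says that the number of tuning parameters must grow with the number of signals, whichever penalties are used.

## 3 High-dimensional Sparse Regression

We now observe $Y\sim N_n(X\beta,I)$ with $\beta\in\Theta_p(s)$ and $p\ge4$. The columns $x_1,\dots,x_p$ of $X$ have unit norm. In this section a rule of order $M$ has the form
$$\Pi(\cdot\mid y)=\sum_{j\le M}w_j(y)\,\Pi_{\pi_j}(\cdot\mid y).$$
The $\pi_j$ are log-concave priors on $\mathbb R^p$ with proper posteriors, and they may depend on $X$. The effective dimension is now $k=pM^{-1/s}$.

### 3.1 Predictive Densities

We predict an independent $\tilde Y\sim N_n(X\beta,rI)$ and define $\rho(\beta,\Pi)$ as before.

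**Assumption 1 (Design).** There is an integer $d$ with $s\le d\le p$ such that:

1. $\|X_J\|_{\rm op}\le2$ whenever $|J|\le d$.
2. At least half of the sets $S$ of size $s$ satisfy $\max_i|\langle x_i,X1_S\rangle-1\{i\in S\}|\le1/4$.
3. $\|Xu\|\ge\|u_S\|_1/(4\sqrt s)$ whenever $|S|\le s$ and $\|u_{S^c}\|_1\le3\|u_S\|_1$.

If $Cs\log p\le n\le p$, a Gaussian design with normalized columns satisfies this assumption with $d\asymp n/\log p$ and probability tending to one (Appendix D).

**Theorem 3.** *Under Assumption 1, the risk $\mathcal R_M=\inf_{\Pi\in\mathcal M_M}\sup_{\beta\in\Theta_p(s)}\rho(\beta,\Pi)$ satisfies*
$$c\,s^{2/3}\min\Big\{k,\frac d{\log^4p}\Big\}^{1/3}-Cs\log p\ \le\ \mathcal R_M\ \le\ Cs\log p+C(s\log p)^{2/3}\min\{k,n\}^{1/3}.$$

*Proof.* Appendix D.

For Gaussian designs, the risk is thus $s+s^{2/3}\min\{k,n\}^{1/3}$ up to logarithmic factors. Mixing brings no polynomial gain until $M$ reaches about $(p/n)^s$. If $n\gg s\log^8p$, the usual rate $s\log p$ requires $M\ge\{cp/(s\log^3p)\}^s$.

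By data processing, the lower bound also holds for predicting $N(\tilde X\beta,I)$ whenever $\tilde X'\tilde X\succeq X'X/r$.

### 3.2 The Coefficients

For recovery of $\beta$ itself, the lower bound needs almost no assumption on the design.

**Theorem 4.** *Suppose that $\|X1_S\|^2\le\kappa s$ for all $S$ of size $s$, where $\kappa\ge1$. Let $\gamma\in(0,1)$ and $\delta,\epsilon\ge\sqrt s$. If a rule of order $M$ satisfies*
$$E_\beta\,\Pi\big(b:\|b-\beta\|\le\delta,\ \|X(b-\beta)\|\le\epsilon\ \big|\ Y\big)\ge\gamma\qquad\text{for all }\beta\in\Theta_p(s),$$
*then*
$$\delta\epsilon\ge c_{\gamma,\kappa}\,(sp\,M^{-1/s})^{1/2}.$$
*If $n\le p$ and $p$ is large, the same conclusion holds with $M=p^5$ for every data-dependent average of the Bayesian LASSO posteriors over $\lambda\in(0,\infty)$.*

*Proof.* Appendix E.

To interpret this, rescale the columns to have norm $\sqrt n$. The radii for $\|b-\beta\|$ and $\|X(b-\beta)\|/\sqrt n$ then have a product of order at least $\sqrt{sk}/n$. With $e^{O(s)}$ components, uniform consistency in both senses requires $n\gg\sqrt{sp}$. This applies to the hierarchical Bayesian LASSO once $s\ge\log p$. Spike-and-Slab posteriors need only $n\gg s\log p$ for well-conditioned designs [8, Theorem 2].

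## 4 Discussion

The combinatorial size of the Spike-and-Slab prior is statistically necessary. Any minimax procedure built from log-concave posteriors needs essentially as many components as there are supports. Shrinkage priors such as the horseshoe meet this requirement through their local scales.

These are not computational lower bounds. A structured mixture with exponentially many components can sometimes be sampled quickly [22]. The results also concern posteriors formed with the true likelihood. Raising the Laplace posterior to a large power restores the performance of the LASSO [11].

Several questions remain. Theorem 3 has a logarithmic gap, and its lower bound does not cover an independent future design with few rows. We have also not determined the constants in Theorems 1 and 2.

## 5 Proof of Theorem 1

### 5.1 The Counting Lemma

We work in regression notation. The normal means model is the case $X=I$, $p=n$.

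Let $\pi$ be a log-concave prior on $\mathbb R^p$ with proper posteriors $\Pi_\pi(db\mid y)\propto e^{-\|y-Xb\|^2/2}\pi(db)$ and posterior mean $m(y)$. Linear images of log-concave measures are log-concave, so Lemma 1 applies to the posterior of $Xb$.

Let $Z$ be any random vector in $\mathbb R^n$, possibly constant, and let $A>0$. For a set $S$ put
$$\beta_S=A1_S,\qquad Y_S=X\beta_S+Z,$$
and let $b_S$ be a draw from $\Pi_\pi(\cdot\mid Y_S)$.

**Lemma 3.** *Let $\mathcal S$ be a nonempty family of $s$-subsets of $\{1,\dots,p\}$, and let $\ell_1,\dots,\ell_p$ be linear functionals on $\mathbb R^p$. Let $\kappa\ge1$ and $\epsilon^2\ge s$. Suppose that for all $S\in\mathcal S$ and all $i$:*

*(C1) $\|X1_S\|^2\le\kappa s$ and $E\|X(m(Y_S)-\beta_S)\|^2\le\epsilon^2$;*

*(C2) $|\ell_i(1_S)-1\{i\in S\}|\le1/4$ and $E\,\ell_i(b_S-\beta_S)^2\le(A/16)^2$.*

*Fix $S_0\in\mathcal S$, put $v_i=E\operatorname{Var}(\ell_i(b_{S_0})\mid Z)$, and relabel the coordinates so that $v_1\ge\dots\ge v_p$. Suppose that for some $D\ge s$ and some integer $1\le d\le p$:*

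*(C3) $v_N\le(s/\epsilon^2)(D/N)^{1/2}$ for all integers $N$ with $D\le N\le d$.*

*Then*
$$\log|\mathcal S|\le s\log(D/s)+C_\kappa s+C_\kappa s\,(D/d)^{1/4}\log(p/s)\,1\{d<p\}.$$

The idea is as follows. If $\pi$ is accurate at both $S_0$ and $S$, the posterior at $S_0$ can be moved a little towards $\beta_S$ at a small cost in relative entropy. The move therefore carries little information about $S$. Yet it reveals $S$ on every coordinate where the posterior variance is small.

*Proof.* **Step 1: the cost of interpolation.** Fix $y,h\in\mathbb R^n$, and let $\nu_0=\Pi_\pi(\cdot\mid y)$ and $\nu_1=\Pi_\pi(\cdot\mid y+h)$. Let $(b_0,b_1)$ be their optimal coupling for the quadratic cost. For $\tau\in[0,1]$, let $\nu_\tau$ be the law of $b_\tau=(1-\tau)b_0+\tau b_1$, with density $f_\tau$ on the affine hull of the support of $\pi$. Then
$$KL(\nu_\tau\|\nu_0)=\int f_\tau\log f_\tau+E\,U(b_\tau)+\tfrac12E\|Xb_\tau-y\|^2+\text{const}.$$
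The first term is convex in $\tau$ by McCann's theorem [15]. The second is convex because $U$ is. The third is quadratic in $\tau$, with leading coefficient $\frac12E\|X(b_1-b_0)\|^2$. Hence
$$KL(\nu_\tau\|\nu_0)\le\tau KL(\nu_1\|\nu_0)-\tfrac12\tau(1-\tau)E\|X(b_1-b_0)\|^2 .$$
Lemma 1(a) gives $KL(\nu_1\|\nu_0)\le\|h\|^2/2$. With $e=X(m(y+h)-m(y))-h$, Jensen's inequality gives
$$E\|X(b_1-b_0)\|^2\ge\|h+e\|^2\ge\|h\|^2-2\|h\|\|e\| .$$
Therefore
$$KL(\nu_\tau\|\nu_0)\le\tfrac12\tau^2\|h\|^2+\tau\|h\|\|e\|.\tag{5.1}$$

**Step 2: the channel carries little information.** Let $S$ be uniform on $\mathcal S$ and independent of $Z$. Fix $0<\alpha\le A$ and put $\tau=\alpha/A$. Given $(S,Z)$, couple $b_{S_0}$ and $b_S$ optimally, and let the output be
$$O=(Z,b_\tau),\qquad b_\tau=(1-\tau)b_{S_0}+\tau b_S .$$
The mutual information $I(S;O)$ is at most the expected divergence of the law of $b_\tau$ given $(S,Z)$ from $\Pi_\pi(\cdot\mid Y_{S_0})$. Apply (5.1) with $y=Y_{S_0}$ and $h=X(\beta_S-\beta_{S_0})$. By (C1), $\|h\|\le2A\sqrt{\kappa s}$ and $E[\|e\|\mid S]\le2\epsilon$. Thus
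$$I(S;O)\le2\kappa s\alpha^2+4\epsilon\alpha\sqrt{\kappa s}.\tag{5.2}$$

**Step 3: the channel reveals coordinates of small variance.** Put
$$u_i=1\{i\in S\},\qquad q_i=P(u_i=1\mid u_1,\dots,u_{i-1}),\qquad a_i=E\,q_i(1-q_i).$$
Then $\sum_ia_i\le s$. Fix an integer $N$ with $D\le N\le d$, and take $\alpha=16\sqrt{v_N}$. This is at most $A$ by (C2). If $v_N=0$, take any small $\alpha>0$ and let it decrease to zero at the end.

The following statistic is a function of $O$:
$$L_i=\frac{\ell_i\big(b_\tau-(1-\tau)m(Y_{S_0})\big)}{\alpha}=\ell_i(1_S)+\frac{\ell_i(b_S-\beta_S)}{A}+\frac{(1-\tau)\,\ell_i(b_{S_0}-m(Y_{S_0}))}{\alpha}.$$
Let $i\ge N$. Conditionally on $S$, each of the last two terms has $L^2$ norm at most $1/16$. By Chebyshev's inequality and (C2), the test $1\{L_i>1/2\}$ equals $u_i$ with probability at least $3/4$, whatever the value of $S$.

Given $u_1,\dots,u_{i-1}$, the laws of $O$ under $u_i=0$ and $u_i=1$ are therefore at total variation distance at least $1/2$. Pinsker's inequality, applied to each law against their mixture, gives
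$$I(u_i;O\mid u_1,\dots,u_{i-1})\ge a_i/2 .$$
Sum over $i\ge N$ by the chain rule, and use (5.2), (C3) and $s\le\epsilon^2$. This gives
$$\sum_{i\ge N}a_i\le C_\kappa s\,(D/N)^{1/4}.\tag{5.3}$$
Since $\sum_ia_i\le s$, the bound (5.3) also holds for $N<D$. So it holds for all $N\le d$.

**Step 4: counting.** Let $\mathsf h$ be the binary entropy, and let $a=q(1-q)$. For $q\le1/2$,
$$\mathsf h(q)\le a\log(1/q)+q^2\log(1/q)+q\le a\log(1/a)+3a .$$
The final bound holds for all $q$ by symmetry. Since $a\log(\omega/a)\le\omega-a$, we obtain $\mathsf h(q)\le a\log(1/\omega)+2a+\omega$ for every $\omega>0$.

Choose $\omega_i=(s/D)\min(1,D/i)^2$ for $i\le d$, and $\omega_i=s/p$ for $i>d$. Then $\sum_i\omega_i\le3s$, and
$$\log|\mathcal S|=\sum_iE\,\mathsf h(q_i)\le5s+s\log(D/s)+2\sum_{i\le d}a_i\log_+(i/D)+\log(p/s)\sum_{i>d}a_i .$$
By (5.3),
$$\sum_{i\le d}a_i\log_+(i/D)=\int_D^\infty\sum_{x<i\le d}a_i\,\frac{dx}x\le C_\kappa s\int_D^\infty(D/x)^{1/4}\frac{dx}x=4C_\kappa s .$$
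The sum over $i>d$ is empty if $d=p$. Otherwise it is bounded by (5.3) with $N=d$. ∎

### 5.2 The Lower Bound

Let $\Pi\in\mathcal M_M$ have maximal risk $\rho^*$. Put $\epsilon^2=C(\rho^*+s+\log M)$, where $C\ge1$ is the constant in Lemma 2(a). We claim that
$$\epsilon^2\gtrsim s^{2/3}k^{1/3}.\tag{5.4}$$
We may assume $\epsilon^2\le n$. Let $A=23\epsilon$, so that $\|A1_S\|\le23n\le n^2/2$ for large $n$ and $|S|=s$. By Lemma 2(a), each such $S$ has a component $j$ with $R_{\pi_j}(A1_S)\le\epsilon^2$. One component $\pi$ therefore serves a family $\mathcal S$ with $|\mathcal S|\ge\binom ns/M$.

Apply Lemma 3 with $X=I$, standard Gaussian $Z$, $\ell_i(b)=b_i$, $\kappa=1$ and $d=n$. Condition (C1) holds by the choice of $\mathcal S$. Condition (C2) holds because $H_\pi\preceq I$ gives
$$E\,\ell_i(b_S-\beta_S)^2\le\epsilon^2+1\le(A/16)^2 .$$
The $v_i$ are the diagonal entries of $EH_\pi(Y_{S_0})$, so Lemma 1(b) gives $Nv_N^2\le\epsilon^2$. This is (C3) with $D=\epsilon^6/s^2$.

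Using $\binom ns\ge(n/s)^s$, we conclude that
$$s\log(n/s)-\log M\le s\log(D/s)+Cs .$$
Thus $D\gtrsim k$, which is (5.4).

If $\log M\le s\log(n/s)$, then $\epsilon^2\lesssim\rho^*$ by (2.1), and the lower bound follows from (5.4) and (2.1). Otherwise $k<s$, and (2.1) alone suffices.

### 5.3 The Upper Bound

**A covering family.** Split the coordinates as evenly as possible into
$$B=\min\{n,\max(s,\lfloor sM^{1/s}/e\rfloor)\}$$
blocks, and let $\mathcal J$ consist of all unions of $s$ blocks. Every set of size at most $s$ lies in a member of $\mathcal J$. If $B=s$, there is one member. Otherwise $|\mathcal J|\le(eB/s)^s\le M$. In both cases $\log|\mathcal J|\le s\log(en/s)$.

If $B=n$, the members have size $s$. Otherwise $B\ge sM^{1/s}/(2e)$, and their size is at most $2ns/B\le11k$. So all members have size at most $K=s+11k$.

Let $\lambda\ge1$. Let $\pi$ be the prior that picks $J\in\mathcal J$ uniformly, draws the coordinates in $J$ independently from the density $\frac\lambda2e^{-\lambda|\vartheta|}$, and sets the others to zero. Define
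$$\Delta_t(\theta)=KL\big(N(\theta,I/t)\,\|\,\pi*N(0,I/t)\big),\qquad T=1+1/r .$$
The chain rule and sufficiency give the identity $\rho(\theta,\Pi_\pi)=\Delta_T(\theta)-\Delta_1(\theta)$, as in [13].

**Bounding $\Delta_t$ from above.** Let $\Delta^1_t$ be the analogous univariate divergence for the Laplace prior, and put $\zeta=t/\lambda^2$. We first show that
$$\Delta^1_t(0)\le12\zeta^2.\tag{5.5}$$
If $\zeta>1/6$, convexity of KL gives $\Delta_t^1(0)\le tE\vartheta^2/2=\zeta\le6\zeta^2$.

If $\zeta\le1/6$, the ratio of the marginal density to the null density at the standardized observation $z$ is
$$E_\vartheta\big[e^{-t\vartheta^2/2}\cosh(z\sqrt t\,\vartheta)\big]\ge E_\vartheta\big[(1-t\vartheta^2/2)(1+tz^2\vartheta^2/2)\big]=1+x,$$
where $x=\zeta(z^2-1)-6\zeta^2z^2\ge-1/6$. For standard normal $z$ we have $Ex=-6\zeta^2$ and $Ex^2\le6\zeta^2$. Now (5.5) follows from $-\log(1+x)\le-x+x^2$.

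Shifting the Laplace density by $\theta_i$ changes it by a factor of at most $e^{\lambda|\theta_i|}$. Hence $\Delta^1_t(\theta_i)\le\Delta_t^1(0)+\lambda|\theta_i|$. Keeping only one component whose $J$ contains the support of $\theta$, we get
$$\Delta_t(\theta)\le\log|\mathcal J|+12Kt^2/\lambda^4+\lambda\|\theta\|_1.\tag{5.6}$$

**Bounding $\Delta_1$ from below.** As in [8, 9], the aim is to cancel the term $\lambda\|\theta\|_1$. Under both the point mass at zero and the Laplace prior, the marginal density of $y_i$ is at most $\lambda e^{\lambda^2/2-\lambda|y_i|}$. Let $S$ be the support of $\theta$. The marginal density of $y$ is then at most
$$g(y_{S^c})\prod_{i\in S}\lambda e^{\lambda^2/2-\lambda|y_i|},$$
where $g$ is a probability density. The coordinates outside $S$ contribute a nonnegative divergence, and $E|Y_i|\ge|\theta_i|$. Hence
$$\Delta_1(\theta)\ge\lambda\|\theta\|_1-Cs\lambda^2 .$$
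Together with (5.6), this gives
$$\rho(\theta,\Pi_\pi)\lesssim s\log(en/s)+K/\lambda^4+s\lambda^2 .$$
Taking $\lambda=(K/s)^{1/6}$ completes the proof. ∎

## Appendix

We use two published inequalities in addition to Gaussian concentration.

**Transport inequality** [18]. If $\nu'$ is a probability measure with density $e^{-W}$ on an affine subspace, and $W-t\|\cdot\|^2/2$ is convex, then
$$W_2^2(\nu,\nu')\le t^{-2}\int\Big\|\nabla\log\frac{d\nu}{d\nu'}\Big\|^2d\nu.\tag{T}$$
This combines the logarithmic Sobolev and Talagrand inequalities. It shows that $y\mapsto\Pi_\pi(\cdot\mid y)$ is 1-Lipschitz in $W_2$ in the normal means model.

**Carbery–Wright inequality** [7, Theorem 8]. If $\nu$ is a log-concave probability measure and $f\ge0$ is a polynomial of degree at most two, then
$$\nu(f\le\epsilon^2)\ge\gamma\quad\Longrightarrow\quad\int f\,d\nu\le C\epsilon^2/\gamma^2.\tag{CW}$$

### A Proofs of Lemmas 1 and 2

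*Proof of Lemma 1.* The function $\Lambda(y)=\log\int e^{\langle y,\vartheta\rangle-\|\vartheta\|^2/2}\pi(d\vartheta)$ has gradient $m_\pi$ and Hessian $H_\pi$. The Brascamp–Lieb inequality [5] gives $H_\pi\preceq I$. The two displayed quantities in (a) are the first-order Taylor remainders of $\Lambda$ between $y$ and $y+h$, so both are at most $\|h\|^2/2$.

For (b), put $Z=Y-\theta$. Gaussian integration by parts gives $E[(m_\pi(Y)-\theta)Z']=EH_\pi(Y)$. Now apply Bessel's inequality to each coordinate of $m_\pi(Y)-\theta$. ∎

*Proof of Lemma 2.* Write $Y=\theta+Z$. Then $P(\|Y\|>n^2)\le4/n^3$.

Let $f_1,\dots,f_M$ be nonnegative 1-Lipschitz functions of $Z$. Each has variance at most one. By Gaussian concentration, with probability at least $1-\eta$,
$$f_j(Z)\ge(Ef_j^2)^{1/2}-1-\sqrt{2\log(M/\eta)}\qquad\text{for all }j.\tag{A.1}$$

(a) Fix $y$ with $\|y\|\le n^2$, and write $m_j=m_{\pi_j}(y)$. For vectors $h_1,\dots,h_M$ define
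$$F(\tilde y)=\min_j\Big\{\langle h_j,\tilde y-m_j\rangle-\|h_j\|-\frac{1+r}2\|h_j\|^2\Big\}.$$
Each $\pi\in\mathcal F$ has $\|m_\pi(y)-m_j\|\le1$ for some $j$. By Lemma 1(a), $e^F$ has integral at most one under the predictive density of $\pi$. The same is then true under $\hat p(\cdot\mid y)$. By the variational formula for KL, the loss is at least $EF(\theta+\sqrt r\,G)$, where $G$ is standard normal.

Bounding a maximum by the logarithm of a sum of exponentials gives
$$E\max_j\{-\sqrt r\langle h_j,G\rangle-r\|h_j\|^2/2\}\le\log M .$$
The loss is therefore at least
$$\min_j\Big\{\langle h_j,\theta-m_j\rangle-\|h_j\|-\frac{1+2r}2\|h_j\|^2\Big\}-\log M .$$
After optimizing each $h_j$, this becomes
$$\min_j\frac{(\|m_j-\theta\|-1)_+^2}{2(1+2r)}-\log M .$$
Apply (A.1) to $f_j=\|m_{\pi_j}(Y)-\theta\|$ with $\eta=1/4$. With probability at least $1/2$, the loss is at least $c\min_jR_{\pi_j}(\theta)-C(1+\log M)$. The loss is always nonnegative, so (a) follows.

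(b) With probability at least $\gamma/2$, some $\pi\in\mathcal F$ gives the ball posterior mass at least $\gamma/2$. On this event and $\{\|Y\|\le n^2\}$, (CW) and (2.2) show that some $j$ satisfies
$$f_j(Z):=W_2\big(\Pi_{\pi_j}(\cdot\mid Y),\delta_\theta\big)\le C\epsilon/\gamma+1 .$$
These functions are 1-Lipschitz by (T), and $Ef_j^2=Q_{\pi_j}(\theta)$. For large $n$, the event just described intersects the event in (A.1) with $\eta=\gamma/8$. This proves (b).

The event $\{\|Y\|\le n^2\}$ was used only to invoke (2.2), which gives the last assertion of the lemma. ∎

### B Proof of Theorem 2

**Lower bound.** Suppose that $E_\theta\Pi(\|\vartheta-\theta\|\le\epsilon\mid Y)\ge\gamma$ on $\Theta_n(s)$. Put $\epsilon_1^2=C_\gamma(\epsilon^2+s+\log M)$, with $C_\gamma\ge1$ from Lemma 2(b). We claim that
$$\epsilon_1^2\gtrsim(sk)^{1/2}.\tag{B.1}$$
We may assume $\epsilon_1^2\le n$. Take $A=16\epsilon_1$. As in Section 5.2, one component $\pi$ has $Q_\pi(A1_S)\le\epsilon_1^2$ on at least $\binom ns/M$ supports.

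Conditions (C1) and (C2) hold with $\ell_i(b)=b_i$ and with $\epsilon_1$ in place of $\epsilon$. Since $v_N\le\epsilon_1^2/N$, condition (C3) holds with $D=\epsilon_1^4/s$ and $d=n$. Lemma 3 gives $D\gtrsim k$, which is (B.1).

If $k\ge s$, then $\log M\le s\log(n/s)$, so (B.1) proves the last assertion of the theorem. For the bound on $Q$, take $\epsilon^2=2\sup Q$ and $\gamma=1/2$ by Markov's inequality, and combine (B.1) with (2.1). If $k<s$, then (2.1) suffices.

**Upper bound.** Use the prior of Section 5.3, and write $x=\vartheta-\theta$ and $Z=Y-\theta$. Jensen's inequality under the posterior gives
$$\tfrac18Q_\pi(\theta)\le E\log\int e^{\langle Z,x\rangle-3\|x\|^2/8}\,\pi(d\vartheta)+\Delta_1(\theta).\tag{B.2}$$
For each $J$, the integral factorizes over coordinates.

For a coordinate in the support $S$ of $\theta$, use $|\vartheta_i|\ge|\theta_i|-|x_i|$. Under either the point mass or the Laplace prior, its factor is at most
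$$C\lambda\exp\{-\lambda|\theta_i|+\tfrac23(|Z_i|+\lambda)^2\}.$$
These coordinates contribute at most $-\lambda\|\theta\|_1+Cs\lambda^2$ to (B.2).

For $i\in J\setminus S$, call the factor $g(Z_i)$. We have $g(z)\le(1-z^2/\lambda^2)^{-1}$ for $|z|\le\lambda/2$, and $g(z)\le e^{2z^2/3}$ for all $z$. Hence $E\,g(Z_i)^{1/2}\le1+C/\lambda^2$. The remaining coordinates have factor one. With $G_J=\prod_{i\in J\setminus S}g(Z_i)$,
$$E\log\sum_JG_J\le2\log\sum_JE\,G_J^{1/2}\le2\log|\mathcal J|+CK/\lambda^2 .$$
Substituting these bounds and (5.6) into (B.2) gives
$$Q_\pi(\theta)\lesssim s\log(en/s)+K/\lambda^2+s\lambda^2 .$$
Take $\lambda=(K/s)^{1/4}$. ∎

### C Proof of Corollary 1

(a) By (T), the Laplace posteriors with parameters $\lambda$ and $\lambda'$ are within $W_2$ distance $\sqrt n\,|\lambda-\lambda'|$. A grid of spacing $n^{-1/2}$ therefore covers $0<\lambda\le n^3$.

Let $\lambda>n^3$ and $\|y\|\le n^2$. The posterior log-density of each coordinate decreases away from zero at rate at least $\lambda/2$. So each coordinate has second moment at most $8/\lambda^2$, and the posterior is within distance one of $\delta_0$.

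The rule thus has order $n^4$, and its components are invariant under permutations of the coordinates. A component that serves one support in Section 5.2 or Appendix B then serves all of them. Hence (5.4) and (B.1) hold with $k$ replaced by $n$. Both claims follow because $s+\log n=o(s^{2/3}n^{1/3})$.

(b) Round each $\eta_l$ down to a multiple of $1/q$. The potential changes by a 1-Lipschitz function, so (T) gives (2.2). The number of grid points is at most $(qn^a+1)^q\le n^{(a+2)q}$. By Theorem 1, the minimax rate requires
$$n^{(a+2)q/s}\gtrsim \frac n{s\log^3 n}\ge \frac{n^{\xi}}{\log^3n},$$
which proves the claim. ∎

### D Proof of Theorem 3

**Lower bound.** We may assume $\log M\le s\log p$, since otherwise $k<1$ and the bound is trivial. Let $\rho^*$ be the maximal risk of the rule. Put $\epsilon^2=C(\rho^*+s+\log M)$ and $A=23\epsilon$.

Apply Lemma 2(a) to the induced priors on $X\beta$. One component satisfies (C1), with $\kappa=4$, on at least $\binom ps/(2M)$ of the supports in Assumption 1(2). Take $Z$ standard Gaussian and $\ell_i(b)=\langle x_i,Xb\rangle$. Then (C2) holds by Assumption 1(2) and the variance bound used in Section 5.2.

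Let $\bar H$ be the expected posterior covariance of $Xb$ at $S_0$, so that $v_i=x_i'\bar Hx_i$. For $J=\{1,\dots,N\}$ with $N\le d$, Lemma 1(b) gives
$$Nv_N^2\le\|X_J'\bar HX_J\|_F^2\le16\|\bar H\|_F^2\le16\epsilon^2 .$$
So (C3) holds with $D=16\epsilon^6/s^2$. If $D\le d/\log^4p$, the last term in Lemma 3 is $O(s)$, and the lemma gives $D\gtrsim k$. In all cases $D\gtrsim\min\{k,d/\log^4p\}$, which is the lower bound.

**Upper bound.** Construct $\mathcal J$ as in Section 5.3, with $p$ in place of $n$. For $J\in\mathcal J$, let $V_J$ be the span of $X_J$. Its dimension is at most $K'=\min\{n,K\}$. Put $\lambda=4\sqrt{\log p}$ and $\sigma^6=\min\{1,s\log p/K'\}$. On $V_J$ use the proper log-concave prior with potential
$$U(\vartheta)=\min_b\Big\{\tfrac12\|\vartheta/\sigma-X_Jb\|^2+\lambda\|b\|_1\Big\},$$
and transfer it to the coefficients by the pseudoinverse of $X_J$. This potential is a Moreau envelope, a device used in [12] to smooth priors for sampling. We have
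$$\nabla U(\vartheta)=\{\vartheta/\sigma-P(\vartheta/\sigma)\}/\sigma,$$
where $P$ is the LASSO fit, a 1-Lipschitz map.

Let $\theta=X\beta$, where $\beta$ is $s$-sparse and supported in $J$. Let $G$ be standard Gaussian on $V_J$, and let $0\le a\le1$. With probability at least $1/2$, $\|X_J'G\|_\infty\le\lambda/2$. On this event, the basic inequality for the LASSO [4] and Assumption 1(3) give $\|P(\theta+aG)-\theta\|\le12\lambda\sqrt s$. Gaussian concentration around the median then yields
$$E\|P(\theta+aG)-\theta\|^2\le Cs\log p.\tag{D.1}$$
The same bound holds with $\theta/\sigma$ in place of $\theta$.

Now consider the posterior based on the observation $\theta+Z/\sqrt t$ in $V_J$, where $1\le t\le T=1+1/r$. Let $\nu$ be the Gaussian measure obtained from this posterior by replacing $U(\vartheta)$ with $\|\vartheta-\theta\|^2/(2\sigma^2)$. Its mean is
$$\theta+\frac{\sqrt t\,Z}{t+\sigma^{-2}},$$
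whose expected squared distance from $\theta$ is at most $tK'\sigma^4$. Averaged over $Z$, a draw from $\nu$ has the law of $\theta+\sigma aG$, where
$$a^2=\frac{1+2t\sigma^2}{(1+t\sigma^2)^2}\le1 .$$
The gradients of the two potentials differ by $\{P(\vartheta/\sigma)-\theta/\sigma\}/\sigma$. By (T) and (D.1), the expected squared $W_2$ distance between $\nu$ and the posterior is at most $Cs\log p/\sigma^2$.

The quadratic risk $R_t$ of the posterior mean therefore satisfies
$$R_t\lesssim K'\sigma^4+\frac{s\log p}{\sigma^2}\lesssim s\log p+(s\log p)^{2/3}K'^{1/3}.$$
The predictive risk of this component equals $\frac12\int_1^TR_t\,dt$ by [6, Theorem 1]. Averaging the components with equal weights adds at most $\log|\mathcal J|\lesssim s\log p$. Since $K=s+11k$, the upper bound follows. ∎

**Gaussian designs.** A Gaussian matrix with entries of variance $1/n$ has restricted isometry constant at most $1/10$ at order $d=\lfloor cn/\log p\rfloor$, with probability tending to one [2]. After the columns are normalized, this gives Assumption 1(1). It gives Assumption 1(3) by [4, Lemma 4.1], once $d\ge37s$.

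For Assumption 1(2), condition on $x_i$. The sum $\sum_{j\in S\setminus\{i\}}\langle x_i,x_j\rangle$ is sub-Gaussian with variance proxy $s/n$. Its absolute value exceeds $1/4$ with probability at most $2e^{-n/(32s)}\le2p^{-2}$. The expected fraction of violating supports is thus at most $2/p$, and Markov's inequality applies.

### E Proof of Theorem 4

We may assume $\delta\le\sqrt p$, since otherwise $\delta\epsilon\ge\sqrt{sp}$. Let $L=C/\gamma\ge1$ with $C$ large, and put $A=16L\delta$. Let $B_S$ be the set in the hypothesis for $\beta=\beta_S$. For every $S$,
$$P\Big(\max_j\Pi_{\pi_j}(B_S\mid X\beta_S+Z)\ge\gamma/4\Big)\ge\gamma/4.\tag{E.1}$$
Average over $S$, and then apply the pigeonhole principle to $j$. We obtain a fixed vector $z$, a component $\pi$ and a family $\mathcal S$ such that
$$|\mathcal S|\ge\frac{\gamma}{4M}\binom ps,\qquad\Pi_\pi(B_S\mid X\beta_S+z)\ge\gamma/4\quad\text{for all }S\in\mathcal S .$$
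By (CW), the posterior means of $\|b-\beta_S\|^2$ and $\|X(b-\beta_S)\|^2$ are at most $L^2\delta^2$ and $L^2\epsilon^2$.

Apply Lemma 3 with $Z\equiv z$, $\ell_i(b)=b_i$, $d=p$, and $L\epsilon$ in place of $\epsilon$. Conditions (C1) and (C2) follow from these moment bounds. Since $v_N\le L^2\delta^2/N$, condition (C3) holds with $D=L^4\delta^2\epsilon^2/s$. The lemma gives $D\ge c_{\gamma,\kappa}\,pM^{-1/s}$, which proves the first assertion.

For the Bayesian LASSO, it suffices to establish (E.1) for a grid of $p^5$ values of $\lambda$. For large $p$, with probability at least $\gamma/4$, we have $\|Y\|\le p^2$ and some $\lambda$ gives $B_S$ posterior mass at least $\gamma/2$. On $B_S$ we have $1\le\|b\|_1\le C_\gamma p^{3/2}$.

Integration by parts under the posterior gives
$$E\big[\lambda\|b\|_1+\|Xb\|^2-\langle X'Y,b\rangle\ \big|\ Y\big]=p .$$
If $\lambda>p^3$, then $\|X'Y\|_\infty\le\lambda/2$, so $E[\|b\|_1\mid Y]\le2p^{-2}$. Such a $\lambda$ cannot give $B_S$ mass $\gamma/2$.

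If $\lambda\le p^3$, round it up to a multiple of $p^{-2}$. The normalizing integral $\int e^{-\lambda\|b\|_1-\|Y-Xb\|^2/2}db$ does not increase. On $B_S$, the integrand is multiplied by at least $e^{-C_\gamma p^{-1/2}}\ge1/2$. The rounded value therefore gives $B_S$ mass at least $\gamma/4$, which proves (E.1). ∎
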